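\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title{The continuous rigidity of infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A characterisation is obtained of the countable graphs which have a continuously rigid generic placement in Euclidean space of any dimension $d\geq2$. They are the graphs whose finite torsos are all rigid, and for these graphs the continuously rigid placements are comeagre. The corresponding theorem is proved for global rigidity. In the plane this gives a Laman theorem for continuous rigidity, which is also obtained for every $\ell^q$ norm with $1<q<\infty$. Non-Euclidean spaces of higher dimension are treated under a connectivity hypothesis. Local finiteness is not assumed.
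\end{abstract}

\maketitle

\section{Introduction}
Two theorems from the 1970s decide whether a finite generic bar-joint framework in the plane can move. Asimow and Roth \cite{AR} showed that its continuous rigidity is equivalent to infinitesimal rigidity, and Laman \cite{La} showed that the latter holds precisely when the graph has a $(2,3)$-tight spanning subgraph. Kitson and Power \cite[\S3.3]{KP} extended the second theorem to countable graphs. A generic placement in $(\bR^2,\|\cdot\|_q)$ is infinitesimally rigid if and only if the vertices are covered by an increasing sequence, or tower, of finite subgraphs which are $(2,3)$-tight (for $q=2$) or $(2,2)$-tight (for $q\neq2$). Later work on infinite frameworks includes other norms \cite{Ki,De2}, equilibrium stresses \cite{Po1} and triangulated noncompact surfaces \cite{Po2}.

The first theorem has no such extension. Owen and Power \cite{OP} observed that the motions of larger and larger finite subframeworks can shrink to nothing, and that one graph can have both rigid and flexible generic placements. Kitson and Power \cite[\S6.5]{KP} used this vanishing flexibility to construct continuously rigid placements for certain infinitesimally flexible triangulations of punctured spheres. Thus a tight tower is sufficient for the existence of a continuously rigid generic placement in the plane, but it is not necessary. To our knowledge no necessary and sufficient condition has been given in any dimension $d\geq 2$.

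We obtain such a condition here. The \emph{torso} of $G$ at a finite vertex set $A$ is formed from the induced subgraph $G[A]$ by making the neighbourhood of each component of $G-A$ complete. In Theorem \ref{main} we prove the following dichotomy for Euclidean space of every dimension. If some finite torso is flexible then \emph{every} generic placement of $G$ has a nontrivial continuous flex. If all finite torsos are rigid then a \emph{typical} placement, in the sense of Baire category, is continuously rigid. With a suitable bracing of the torsos the same holds for all countable graphs in the non-Euclidean planes. So in two dimensions the exact criterion results from applying the tightness counts to torsos instead of subgraphs (Corollary \ref{laman}). For $d\geq3$ and $q\neq2$ we assume that $G$ is $3$-connected, or $(d+1)$-connected when $q$ is an even integer less than $2d$.

The method also characterises the countable graphs with a globally rigid generic placement in Euclidean space (Theorem \ref{global}). As applications, a typical placement of the grid $\bZ^d$ in $\bR^d$ is continuously rigid, and a typical placement of any $d(d+1)$-connected countable graph is globally rigid.

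The main work is to show that, after a finite enlargement of $A$, each edge added in the torso can be simulated by a placement of $G-A$. In Section \ref{s:regions} we find disjoint paths leading away from $A$ with many connections between them. In Section \ref{s:lock} we place these so that they compute affine combinations of their initial points and measure the distances between the results.

\section{Preliminaries}
Graphs are simple, $d\geq2$, $1<q<\infty$, and $\|\cdot\|$ is the $\ell^q$ norm on $\bR^d$. Except in Section \ref{s:regions}, $G=(V,E)$ is countably infinite and connected. (A disconnected graph has no continuously rigid placement.) For $Y\subseteq V$ we write $N(Y)$ for the set of vertices outside $Y$ with a neighbour in $Y$. Components are identified with their vertex sets.

\subsection{Continuous rigidity.}
A \emph{configuration} is any map $p:V\to\bR^d$. It is a \emph{placement} if adjacent vertices have distinct images. Configurations $p,p'$ are \emph{equivalent} if they give each edge the same length, and \emph{congruent} if $p'=\Gamma\circ p$ for an isometry $\Gamma$ of the space. A \emph{continuous flex} is a coordinatewise continuous path $p(t)$, $t\in[-1,1]$, of equivalent configurations with $p(0)=p$. It is \emph{trivial} if it is induced by a continuous path of isometries, and $p$ is \emph{continuously rigid} if all its continuous flexes are trivial.

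A flex is trivial if and only if every $p(t)$ is congruent to $p$. For $q=2$ this follows by lifting a path of orthonormal frames to the orthogonal group. For $q\neq2$ the linear isometries are the finitely many signed permutations, so such a flex is a path of translates of $p$.

A finite framework is \emph{regular} if its rigidity matrix has the largest rank possible for its graph. Following \cite{KP}, an injective $p$ is \emph{generic} if $(H,p)$ is regular for every finite graph $H$ whose vertices lie in the domain of $p$. A finite graph is \emph{rigid} if its generic placements are infinitesimally rigid. We use the following known results.

\begin{thm}[\cite{AR,De1}]\label{AR}
Let $(H,p)$ be a finite framework.
\begin{enumerate}[(i)]
\item If it is infinitesimally rigid then all equivalent configurations near $p$ are congruent to $p$. In particular it is continuously rigid.
\item If it is regular and not infinitesimally rigid then it has a nontrivial continuous flex.
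\end{enumerate}
\end{thm}

A graph is \emph{$(2,l)$-tight} if it has $2n-l$ edges, where $n$ is its number of vertices, and any $k\geq2$ vertices span at most $2k-l$ edges.

\begin{thm}[\cite{La,KP1,DKN}]\label{finite}
A finite graph with at least two vertices is rigid in $(\bR^2,\|\cdot\|_q)$ if and only if it has a $(2,l)$-tight spanning subgraph, where $l=3$ for $q=2$ and $l=2$ otherwise. For all $d$ and $q$ the complete graphs on at least $2d$ vertices are rigid.
\end{thm}

The product space $(\bR^d)^V$ is completely metrisable. We say that a property holds for a \emph{typical} placement if it holds on a countable intersection of dense open sets. The regular placements of a finite graph form a dense open set \cite[\S2.1]{KP}, so a typical placement is generic.

\begin{lem}\label{sard}
Let $H$ be a finite rigid graph with at least $2d$ vertices. For a dense set of configurations $p$, the configurations equivalent to $p$ form finitely many congruence classes.
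\end{lem}

\begin{proof}
We may assume that $H$ is minimally rigid. Let $f$ send a configuration, taken modulo translations, to the $q$th powers of its edge lengths. Sard's theorem applies, since $f$ is polynomial if $q=2$ and is otherwise a $C^1$ map between spaces of equal dimension. Also $f$ is a submersion on a dense open set. Hence $f(p)$ is a regular value for a dense set of $p$. The fibre through such a $p$ is compact, as $H$ is connected, and it consists of infinitesimally rigid placements. Now apply Theorem \ref{AR}(i).
\end{proof}

\subsection{Torsos.}
A connected set $K$ with exactly two neighbours $a,b$ is \emph{slender} if the block of $G[K\cup\{a,b\}]+ab$ containing the edge $ab$ has no $K_4$ minor.

\begin{defn}
Let $A\subseteq V$ be finite and nonempty. An \emph{attachment set} is a set $N(K)$, where $K$ is a component of $G-A$.
\begin{enumerate}
\item The \emph{torso} $T(A)$ is obtained from $G[A]$ by making each attachment set complete.
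\item The \emph{braced torso} is obtained from $T(A)$ by enlarging each attachment set $S$ with $|S|<2d$ to a complete graph on $2d$ vertices, using new vertices for each $S$. There is one exception: if $d=2$ and every component with neighbourhood $S$ is slender, then $S$ is not enlarged.
\end{enumerate}
We write $T^*(A)$ for the torso if $q=2$ and for the braced torso if $q\neq2$.
\end{defn}

Put $\kappa(d,q)=d+1$ if $q$ is an even integer less than $2d$, and $\kappa(d,q)=3$ otherwise.

\subsection{Remarks.}
Torsos are a standard notion of graph minor theory. We refer to Diestel \cite{Di} for the elementary facts on blocks and minors used below, and for Menger's theorem, which holds for finite sets of terminals in infinite graphs.

\section{Regions of countable graphs}\label{s:regions}
In this section $G$ is any finite or countable graph.

\subsection{Irreducible regions.}
Two vertex sets \emph{touch} if they intersect or are joined by an edge.

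\begin{defn}
A \emph{region} is a nonempty set $R$ such that $N(R)$ is finite and every component of $G[R]$ has neighbourhood $N(R)$. Its \emph{order} is $|N(R)|$. A \emph{decomposition} of a set $Y$ is a finite, possibly empty, family of pairwise non-touching regions in $Y$ which covers all but finitely many vertices of $Y$. A region is \emph{irreducible} if it has no decomposition into regions of smaller order.
\end{defn}

\begin{lem}\label{decomp}
Every set $Y$ with $N(Y)$ finite has a decomposition into irreducible regions of order at most $|N(Y)|$.
\end{lem}

\begin{proof}
Group the components of $G[Y]$ according to their neighbourhoods, which are subsets of $N(Y)$. This gives a decomposition. Each reducible member has a decomposition into regions of smaller order, and we conclude by induction on $|N(Y)|$.
\end{proof}

\begin{lem}\label{link}
Let $R$ be an irreducible region, $S=N(R)$, and let $R_1,\dots,R_n$ be a decomposition of $R$. For some $i$ there are $|S|$ disjoint paths from $S$ to $N(R_i)$ in $G[S\cup R]$ which avoid $R_i$.
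\end{lem}

\begin{proof}
A path from $S$ which stops at its first vertex in $N(R_i)$ avoids $R_i$. So if the lemma fails then Menger's theorem gives, for each $i$, a set $Z_i$ with $|Z_i|<|S|$ which meets every path from $S$ to $N(R_i)$ in $G[S\cup R]$. Let $Y_i$ be the union of the components of $G[S\cup R]-Z_i$ which miss $S$. Then $R_i\setminus Z_i\subseteq Y_i\subseteq R$ and $N(Y_i)\subseteq Z_i$. Thus finitely many subsets of $R$, each with fewer than $|S|$ neighbours, cover all but finitely many vertices of $R$.

Suppose that two of these sets, $Y$ and $Y'$, touch. Put $W=Y\setminus(Y'\cup N(Y'))$ and $W'=Y'\setminus(Y\cup N(Y))$. Then
\[
N(W)\subseteq (N(Y)\setminus Y')\cup(N(Y')\cap Y),
\]
and symmetrically for $W'$. Adding, $|N(W)|+|N(W')|\leq|N(Y)|+|N(Y')|$. We may therefore assume that $|N(W)|<|S|$, and replace $Y$ by $W$. The union loses only finitely many vertices, and the number of touching pairs decreases. Eventually no two of the sets touch. Applying Lemma \ref{decomp} to each, we decompose $R$ into regions of smaller order, which is a contradiction.
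\end{proof}

\subsection{Rails and bridges.}
Let $R$ be a region and $S=N(R)$. A system of \emph{rails} is a family of disjoint paths $P_a$, $a\in S$, such that $P_a$ starts at $a$ and has its other vertices in $R$. A rail may be finite, even a single vertex, or it may be a ray. An \emph{$ab$-bridge} is a finite path from $P_a$ to $P_b$ whose inner vertices lie in $R$ and on no rail. An end of a bridge on a finite rail is required to be the last vertex of that rail.

\begin{prop}\label{rails}
An irreducible region $R$ of order at least $2$ has a system of rails for which one of the following holds.
\begin{enumerate}[(a)]
\item All rails are finite, and $R$ contains infinitely many disjoint connected sets, each disjoint from the rails and adjacent to the last vertex of every rail.
\item There is a tree $\mathcal T$ on $S$ in which each $a$ with $P_a$ finite is a leaf whose neighbour has an infinite rail. For every edge $ab$ of $\mathcal T$ and every finite set $Z$ there is an $ab$-bridge which avoids $Z$, except possibly for an end on a finite rail.
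\end{enumerate}
\end{prop}

\begin{proof}
We construct irreducible regions $R=R_0\supset R_1\supset\cdots$. Given $R_r$, choose a finite connected set $C_r\subseteq R_r$ adjacent to every vertex of $S_r=N(R_r)$. Decompose $R_r\setminus C_r$ into irreducible regions. This is a decomposition of $R_r$, so Lemma \ref{link} selects a member $R_{r+1}$ and $|S_r|$ disjoint paths from $S_r$ to $S_{r+1}$. Apart from their first vertices these paths lie in $L_r=R_r\setminus R_{r+1}$. The sets $L_r$ are disjoint and $C_r\subseteq L_r$.

Starting at $a\in S$ and concatenating these paths gives a rail $P_a$, which reaches a vertex $s_{a,r}\in S_r$ after $r$ steps. If $P_a$ is finite then, for all large $r$, it misses $L_r$ and its last vertex is $s_{a,r}$. If it is a ray then $s_{a,r}$ eventually leaves every finite set. When all rails are finite, the sets $C_r$ with $r$ large give (a).

Otherwise, for large $r$, let $J_r$ be the subgraph induced by $C_r$ and the vertices $s_{a,r}$ on rays. It is connected, and it meets every ray and no finite rail. So the bridges within $J_r$ define a connected graph on the set of rays. The last vertex of a finite rail has a neighbour in $C_r$, and a path in $J_r$ from that neighbour to the nearest ray completes a bridge. Thus bridges of this kind realise the edges of a tree $\mathcal T_r$ of the required shape. Some tree $\mathcal T$ equals $\mathcal T_r$ for infinitely many $r$. Since $J_r$ avoids any given finite set for large $r$, we obtain (b).
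\end{proof}

\subsection{Remarks.}
The use of submodularity to obtain linked separators is familiar from the theory of tree-decompositions; see Thomas \cite{Th}. Finite rails can occur only if $G$ has vertices of infinite degree.

\section{Locking the boundary of a region}\label{s:lock}
We now use configurations with edges of length zero. A connected set which is placed at one point is also at one point in every equivalent configuration.

\subsection{Collinear moves.}
The strict convexity of the norm has the following consequence.
\begin{itemize}
\item[(C)] If $z=\lambda x+(1-\lambda)y$ with $\lambda\in\bR$, and $x',y',z'$ have the same mutual distances as $x,y,z$, then $z'=\lambda x'+(1-\lambda)y'$.
\end{itemize}

\begin{prop}\label{lock}
Let $R$ be an irreducible region, $S=N(R)$ and $p:S\to\bR^d$. Then $p$ has an extension to $S\cup R$ with the following property. If $p'$ gives the same lengths as $p$ to the edges meeting $R$, then
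\begin{equation}\label{norm}
\Big\|\sum_{a\in S}\beta_ap'_a\Big\|=\Big\|\sum_{a\in S}\beta_ap_a\Big\|
\end{equation}
for every $\beta\in\bR^S$ with sum zero and at most three nonzero entries. If $p(S)$ affinely spans $\bR^d$ then \eqref{norm} holds for every $\beta$ with sum zero.
\end{prop}

\begin{proof}
We may assume that $|S|\geq2$ and apply Proposition \ref{rails}. Place every vertex of a finite rail $P_a$ at $p_a$. Vertices which receive no position below are placed arbitrarily.

\emph{Case (a).} Place each of the connected sets at a single point, so that these points are dense in $\bR^d$. By taking limits, for every $z\in\bR^d$ there is $z'$ with
\[
\|z'-p'_a\|=\|z-p_a\|,\qquad a\in S.
\]
Taking $z\in p(S)$ shows that $p'$ preserves the distances in $S$. If $z=\lambda p_a+(1-\lambda)p_b$ then $z'=\lambda p'_a+(1-\lambda)p'_b$ by (C). The distance to a third point now gives \eqref{norm} for three nonzero entries.

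Suppose that $p(S)$ spans. Every linear functional $\phi$ of norm one is the derivative of the norm at some unit vector $x$. Take $z=rx$ and let $r\to\infty$ along a sequence for which $z'/\|z'\|$ converges. Let $\phi'$ be the derivative of the norm at this limit. The norm is $C^1$ away from the origin, so differences of the equations above give
\[
\phi'(p'_a-p'_b)=\phi(p_a-p_b),\qquad a,b\in S.
\]
Let $L,L'$ be the maps $\beta\mapsto\sum\beta_ap_a$ and $\beta\mapsto\sum\beta_ap'_a$ on the vectors with sum zero. We have shown that for each unit functional $\phi$ there is a unit functional $\phi'$ with $L'^*\phi'=L^*\phi$. Since $L^*$ has rank $d$, the map $L'^*$ is injective and has the same range. So $\phi\mapsto\phi'$ is the restriction of a linear isometry of the dual space, and it is a bijection of the dual unit sphere. Taking suprema gives $\|L'\beta\|=\|L\beta\|$.

\emph{Case (b).} We assign positions in stages, finitely many at each stage. The placed vertices of $P_a$ will always form an initial segment. Write $z_a$ for the position of its last vertex, and $z'_a$ for the position of that vertex under $p'$. Initially $z_a=p_a$ and $z'_a=p'_a$. There are two operations on an edge $ab$ of $\mathcal T$.

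To \emph{measure} $ab$, choose an $ab$-bridge as in (b), with $Z$ the set of placed vertices. Extend the placed segments of $P_a$ and $P_b$ up to the ends of the bridge, keeping the positions $z_a$ and $z_b$. Place the inner vertices of the bridge at $z_a$. This changes none of the points $z_c,z'_c$ and it forces $\|z'_a-z'_b\|=\|z_a-z_b\|$.

If $P_a$ is a ray and $\lambda\neq0$ we may \emph{move} $a$ as follows. Measure $ab$, place the next vertex of $P_a$ at $\lambda z_a+(1-\lambda)z_b$, and measure $ab$ again. The two measurements and the edge of the rail prescribe all three distances in a collinear triple. By (C), $z'_a$ is replaced by $\lambda z'_a+(1-\lambda)z'_b$. A move with parameter $\lambda^{-1}$ restores both $z_a$ and $z'_a$.

Choose a leaf $v$ of $\mathcal T$ whose neighbour $u$ has an infinite rail, and root $\mathcal T$ at $u$. Every vertex with a child has an infinite rail. Let $c\in\bR^S$ have sum $1$ and no vanishing nonempty subsum. Give $a$ the weight $c_a$ and work from the leaves to the root. When all descendants of a child $b$ have been absorbed into $b$, absorb $b$ into its parent $a$: if their current weights are $m_b$ and $m_a$, move $a$ with $\lambda=m_a/(m_a+m_b)$ and give $a$ the weight $m_a+m_b$. At the end
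\[
z_u=\sum_a c_ap_a,\qquad z'_u=\sum_a c_ap'_a,\qquad z_v=p_v,\qquad z'_v=p'_v.
\]
Measuring $uv$ forces \eqref{norm} for $\beta=c-e_v$, where $e_v$ is the coordinate vector of $v$. Now undo the moves in reverse order.

Repeat this finite procedure for each $c$ in a sequence which is dense in the hyperplane $\sum c_a=1$. By continuity, \eqref{norm} holds for all $\beta$ with sum zero.
\end{proof}

Say that a finite configuration is in \emph{general position} if any $d+1$ of its points are affinely independent, the coordinates of each difference $p_b-p_a$ have distinct nonzero moduli, and the $d$ ratios $(p_c-p_a)_i/(p_b-p_a)_i$ are distinct whenever $a,b,c$ are distinct. This is a dense open condition, and such a configuration can be extended by further points.

\begin{cor}\label{cong}
In Proposition \ref{lock}, suppose either that $q=2$, or that $|S|\geq\kappa(d,q)$ and $p|_S$ is in general position. Then $p'|_S$ is congruent to $p|_S$.
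\end{cor}

\begin{proof}
For $q=2$ it suffices that all distances agree. If $p(S)$ spans then \eqref{norm} defines the linear part of the required isometry. It remains to consider $|S|\geq3$, where $q$ is not an even integer or $q\geq2d$.

Fix distinct $a,b\in S$. For a third vertex $c$ put $x=p_c-p_a$ and $y=p_b-p_a$, and define $x',y'$ likewise. Then
\[
\sum_{i=1}^d|sx_i+ty_i|^q=\sum_{i=1}^d|sx'_i+ty'_i|^q,\qquad s,t\in\bR.
\]
For at most $2d$ pairwise non-proportional nonzero linear forms $\ell$ on $\bR^2$, the functions $|\ell|^q$ are linearly independent. If $q$ is not an even integer, this is because $|\ell|^q$ fails to be $C^\infty$ exactly on $\ker\ell$. If $q\geq2d$ is even, it follows from the Vandermonde determinant. The $d$ forms on the left are pairwise non-proportional, so they agree with those on the right up to order and sign. Hence $x'=Qx$ and $y'=Qy$ for a signed permutation $Q$. By general position the equation $y'=Qy$ determines $Q$, which is therefore independent of $c$.
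\end{proof}

\subsection{Faithful decompositions.}
For a region $R$, let $\widehat N(R)=N(R)$ if $q=2$, or if $d=2$ and all components of $G[R]$ are slender. Otherwise let $\widehat N(R)$ be $N(R)$ enlarged, if necessary, to $2d$ vertices as in the braced torso.

\begin{defn}
A region $R$ is \emph{faithful} if, for each $p$ in general position on $\widehat N(R)$, the restriction $p|_{N(R)}$ extends to $N(R)\cup R$ in such a way that every equivalent configuration of $G[N(R)\cup R]$ agrees on $N(R)$ with a configuration of $\widehat N(R)$ having the same mutual distances as $p$.
\end{defn}

\begin{prop}\label{faithful}
Suppose that $q=2$, or $d=2$, or $G$ is $\kappa(d,q)$-connected. If $A_0$ is finite and $|A_0|\geq2d$ then $V\setminus A_0$ has a decomposition into faithful regions.
\end{prop}

\begin{proof}
Decompose $V\setminus A_0$ into irreducible regions. Those of order $1$ are clearly faithful. By Corollary \ref{cong} so are those of order at least $\kappa(d,q)$, and all of them if $q=2$. In a $\kappa(d,q)$-connected graph no smaller order occurs, since $|A_0|\geq\kappa(d,q)$. It remains to show, for $d=2$ and $q\neq2$, that a region $R$ with $S=N(R)=\{a,b\}$ has a decomposition into faithful regions.

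Let $P$ be a path from $a$ to $b$ whose set $C$ of inner vertices is nonempty and lies in $R$. If all components of $G[R]$ are slender then placing $C$ at $p_a$ shows that $R$ is faithful. So assume otherwise, in which case $|\widehat N(R)|=4$.

Let $B$ be the block of $G[S\cup R]+ab$ containing $ab$. It is $2$-connected and contains $P$. Working in $B$, decompose $V(B)\setminus(S\cup C)$ into irreducible regions $R_i$. Each has order at least $2$. For each $i$ there are disjoint paths $Q_a,Q_b$ from $a,b$ to vertices $a',b'\in N_B(R_i)$ which avoid $R_i$ and meet $N_B(R_i)$ only in $a',b'$. These paths do not use the edge $ab$.

Suppose that some $R_i$ has order at least $3$. Place $Q_a$ at $p_a$ and $Q_b$ at $p_b$, put $N_B(R_i)$ in general position, and apply Corollary \ref{cong} to $R_i$ in $B$. The edges used belong to $G$. In every equivalent configuration the pair $(p'_a,p'_b)$ is then congruent to $(p_a,p_b)$. So $R$ is faithful.

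Suppose next that some $R_i$ of order $2$ has a component $K$ which is not slender. The block of $B[K\cup\{a',b'\}]+a'b'$ containing $a'b'$ has a $K_4$ minor, and so contains a subdivision of $K_4$. Join $a',b'$ to this subdivision by two disjoint paths. Any two vertices of a subdivided $K_4$ can be put in different branch sets, so we obtain a $K_4$ minor with $a',b'$ in different branch sets. Add $Q_a,Q_b$ to these sets, and use a subpath of $P$ between $Q_a$ and $Q_b$ in place of the edge $a'b'$. This gives a $K_4$ minor of $G[S\cup R]$ with $a,b$ in different branch sets. Placing its branch sets at the four points of $p(\widehat N(R))$ shows that $R$ is faithful.

In the remaining case every component of every $R_i$ is slender in $B$. Let $X$ be the finite set $V(B)\setminus(S\cup\bigcup_iR_i)$. Each component of $G[R\setminus V(B)]$ has exactly one neighbour. So a component of $G[R\setminus X]$ either has one neighbour, or is a component of some $R_i$ with pieces attached at cut vertices, and is then slender. Grouping these components by their neighbourhoods decomposes $R$ into faithful regions.
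\end{proof}

\subsection{Remarks.}
The representation of minors by bars of length zero is standard; see Belk and Connelly \cite{BC}. The use of collinear triples to force affine relations is also known in finite rigidity theory. See Connelly and Gortler \cite{CG}, and the triangular grids of large Euclidean dimension in Fiorini, Huynh, Joret and Muller \cite{FHJM}. What is needed here in addition is that the boundary points are prescribed and the region is an arbitrary irreducible one.

\section{Continuous and global rigidity of countable graphs}

\subsection{Extending the flexes of a torso.}

\begin{lem}\label{slender}
Let $p$ be a generic placement of $G$ in $(\bR^2,\|\cdot\|_q)$ and let $K$ be slender, with $N(K)=\{a,b\}$. Every continuous motion of $p_a,p_b$ at constant distance extends to a continuous flex of $G[K\cup\{a,b\}]$.
\end{lem}

\begin{proof}
A \emph{$2$-tree} is a graph built from an edge by repeatedly joining a new vertex to both ends of an existing edge. The construction can start from any of its edges. The $2$-trees on three or more vertices are the $2$-connected chordal graphs without $K_4$, and every finite $2$-connected graph without a $K_4$ minor is a spanning subgraph of one \cite[\S7.3]{Di}.

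The block $B$ in the definition of slenderness is the union of an increasing sequence of finite $2$-connected subgraphs $B_n$ containing $ab$. A $2$-tree on $V(B_{n+1})$ containing $B_{n+1}$ induces a $2$-tree on $V(B_n)$. By K\"onig's lemma there are nested $2$-trees $D_n\supseteq B_n$ with $V(D_n)=V(B_n)$.

No three points of $p$ are collinear, since a collinear triangle is not regular. Suppose that one side of a triangle moves at constant length. The triangle inequalities are strict, so no admissible position of the third vertex is collinear with that side. Its two distance equations therefore have independent gradients. By compactness their solutions form a finite covering of $[-1,1]$, and the third vertex follows the motion in a unique continuous way. Hence the motion of $a,b$ extends uniquely to each $D_n$, and so it extends to $B$. Each component of $G[K\setminus V(B)]$ has one neighbour, and we translate it with that neighbour.
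\end{proof}

\begin{prop}\label{nec}
If some $T^*(A)$ is not rigid then every generic placement $p$ of $G$ has a nontrivial continuous flex. If $q=2$ then, moreover, $T(A')$ is not rigid for any finite $A'\supseteq A$.
\end{prop}

\begin{proof}
Give the new vertices of $T^*(A)$, if any, the positions of distinct vertices of $V\setminus A$. The resulting framework is regular, so it has a nontrivial continuous flex by Theorem \ref{AR}(ii).

Let $q=2$. For each component $K$ of $G-A$ the set $N(K)$ is complete in the torso. Its motion is therefore induced by a path of isometries, which we apply to $K$. This gives a nontrivial flex of $G$. Each attachment set of $A'$ lies in one of the sets $K\cup N(K)$, so the flex restricts to a nontrivial flex of $T(A')$.

Let $q\neq2$. By Theorems \ref{AR} and \ref{finite}, each complete subgraph on at least $2d$ vertices moves by translations. The new vertices thus translate with their attachment sets, and the flex is nontrivial on $A$. Translate each component $K$ with $N(K)$, except in the exceptional case of the definition of the braced torso, where Lemma \ref{slender} applies.
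\end{proof}

\subsection{A characterisation of continuous rigidity.}

\begin{thm}\label{main}
Let $G$ be a connected countably infinite graph, $d\geq2$ and $1<q<\infty$. Suppose that one of the following conditions holds.
\begin{enumerate}[(a)]
\item $q=2$.
\item $d=2$.
\item $G$ is $\kappa(d,q)$-connected.
\end{enumerate}
Then the following statements are equivalent in $(\bR^d,\|\cdot\|_q)$.
\begin{enumerate}[(i)]
\item Some generic placement of $G$ is continuously rigid.
\item A typical placement of $G$ is continuously rigid.
\item $T^*(A)$ is rigid for every nonempty finite $A\subseteq V$.
\end{enumerate}
For $q=2$ it suffices in (iii) to take the sets of any one increasing sequence with union $V$.
\end{thm}

\begin{proof}
Baire's theorem gives $(ii)\Rightarrow(i)$. Proposition \ref{nec} gives $(i)\Rightarrow(iii)$ and the last assertion.

$(iii)\Rightarrow(ii)$ For $a,b\in V$ put
\[
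\delta_{ab}(p,p')=\begin{cases}\big|\,\|p'_a-p'_b\|-\|p_a-p_b\|\,\big|&\text{if }q=2,\\ \|(p'_a-p'_b)-(p_a-p_b)\|&\text{if }q\neq2.\end{cases}
\]
Let $U(a,b,n)$ be the set of configurations $p$ for which there are $\epsilon\in(0,1/n)$ and a finite connected subgraph $F$ containing $a,b$, such that no configuration $p'$ equivalent to $p$ on $F$ has $\delta_{ab}(p,p')=\epsilon$. If we normalise by $p'_a=0$ then the edge lengths of $F$ bound $p'$. So for fixed $F$ and $\epsilon$ the set of $p$ which do admit such a $p'$ is closed, and $U(a,b,n)$ is open.

To prove density, let $A_0$ be finite and let $O\subseteq(\bR^d)^{A_0}$ be nonempty and open. We may assume that $a,b\in A_0$ and $|A_0|\geq2d$. By Proposition \ref{faithful}, decompose $V\setminus A_0$ into faithful regions $R_1,\dots,R_k$, and let $A\supseteq A_0$ be the finite complement of their union. The components of $G-A$ are those of the graphs $G[R_i]$. So $T^*(A)$ is the union of $G[A]$ and the complete graphs on the sets $\widehat N(R_i)$.

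By Lemma \ref{sard}, choose a configuration of $T^*(A)$ in general position whose restriction to $A_0$ lies in $O$, and whose equivalent configurations form finitely many congruence classes. Restrict it to $A$ and extend over each $R_i$ by faithfulness, to obtain a configuration $p$ of $G$. Every $p'$ equivalent to $p$ on $G$ agrees on $A$ with an equivalent configuration of $T^*(A)$. Hence $\delta_{ab}(p,p')$ takes only finitely many values. (For $q\neq2$ we use again that there are finitely many linear isometries.) Choose $\epsilon\in(0,1/n)$ which is not one of them.

Exhaust $G$ by an increasing sequence of finite connected subgraphs containing $a,b$. If each had an equivalent configuration $p'$ with $p'_a=0$ and $\delta_{ab}(p,p')=\epsilon$, then a diagonal subsequence would converge to such a configuration of $G$. This is impossible, so $p\in U(a,b,n)$.

Thus a typical placement $p$ lies in every $U(a,b,n)$. Along a continuous flex of $p$, the continuous function $\delta_{ab}(p,p(t))$ vanishes at $t=0$ and omits arbitrarily small positive values. It therefore vanishes identically. This holds for all $a,b$, so the flex is trivial.
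\end{proof}

With Theorem \ref{finite} we obtain the following counterpart, for continuous rigidity, of the countable Laman theorem of Kitson and Power.

\begin{cor}\label{laman}
Let $G$ be a connected countably infinite graph.
\begin{enumerate}[\bf (A)]
\item $G$ has a continuously rigid generic placement in $(\bR^2,\|\cdot\|_2)$ if and only if there are finite sets $A_1\subseteq A_2\subseteq\cdots$ with union $V$ such that each $T(A_k)$ has a $(2,3)$-tight spanning subgraph.
\item For $q\neq2$, $G$ has a continuously rigid generic placement in $(\bR^2,\|\cdot\|_q)$ if and only if every braced torso has a $(2,2)$-tight spanning subgraph.
\end{enumerate}
\end{cor}

\subsection{Global rigidity.}
From now on $q=2$. A placement is \emph{globally rigid} if every equivalent configuration is congruent to it. It is \emph{algebraically generic} if its coordinates are algebraically independent over $\mathbb Q$, which is a typical property. By Connelly \cite{Co} and Gortler, Healy and Thurston \cite{GHT}, either all or none of the algebraically generic placements of a finite graph are globally rigid. In the first case the graph is called globally rigid.

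\begin{thm}\label{global}
Let $G$ be a connected countably infinite graph. The following statements are equivalent in $(\bR^d,\|\cdot\|_2)$.
\begin{enumerate}[(i)]
\item Some algebraically generic placement of $G$ is globally rigid.
\item A typical placement of $G$ is globally rigid.
\item Every finite torso of $G$ is globally rigid.
\end{enumerate}
\end{thm}

\begin{proof}
Baire's theorem gives $(ii)\Rightarrow(i)$.

$(i)\Rightarrow(iii)$ Let $p$ be algebraically generic. If $T(A)$ is not globally rigid then it has a configuration $p'$ which is equivalent but not congruent to $p|_A$. For each component $K$ of $G-A$, choose an isometry carrying $p|_{N(K)}$ to $p'|_{N(K)}$ and apply it to $K$. This extends $p'$ to a configuration of $G$ equivalent to $p$.

$(iii)\Rightarrow(ii)$ Let $U'(a,b,n)$ be the set of $p$ for which there is a finite connected subgraph $F$ containing $a,b$ such that $\delta_{ab}(p,p')<1/n$ for every $p'$ equivalent to $p$ on $F$. As before, this set is open. In the density argument of Theorem \ref{main}, choose the configuration of $T(A)$ to be algebraically generic. Then $\delta_{ab}(p,p')=0$ for every $p'$ equivalent to $p$ on $G$, and the diagonal argument gives $p\in U'(a,b,n)$. A placement which lies in all of these dense open sets is globally rigid.
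\end{proof}

For $d=2$, by Jackson and Jord\'an \cite{JJ}, condition (iii) says that each torso is either complete on at most three vertices, or is $3$-connected and remains rigid after the deletion of any edge.

\begin{cor}\label{conn}
A typical placement in $(\bR^d,\|\cdot\|_2)$ of a $d(d+1)$-connected countably infinite graph is globally rigid, and hence continuously rigid.
\end{cor}

\begin{proof}
A path in $G$ between vertices of $A$ becomes a path in $T(A)$ when its vertices outside $A$ are omitted. So $T(A)$ cannot be disconnected by deleting fewer than $d(d+1)$ vertices, and it is complete or $d(d+1)$-connected. Vill\'anyi \cite{Vi} proved that finite $d(d+1)$-connected graphs are globally rigid in $\bR^d$.
\end{proof}

\begin{eg}
Let $G$ be the grid graph on $\bZ^d$ and $A=\{1,\dots,n\}^d$. In $T(A)$ the surface of the box is complete. Taken in lexicographic order, each interior vertex has at least $d$ neighbours which are earlier or on the surface. So $T(A)$ is rigid, and a typical placement of $G$ in $\bR^d$ is continuously rigid. For $d=2$, any $k\geq3$ vertices span at most $2k-4$ edges. There is thus no tight tower, and by \cite[\S3.3]{KP} every generic placement is infinitesimally flexible.

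By contrast, let $A$ be a large round patch of the hexagonal lattice, with $s$ vertices that have neighbours outside $A$. The rigidity matrix of $T(A)$ in the plane has rank at most $\frac32|A|+2s<2|A|-3$. So every generic placement of this lattice has a nontrivial continuous flex.
\end{eg}

\begin{eg}
Start with an edge and repeatedly join two existing vertices by a new path of length three, so that every pair is chosen infinitely often. The limit graph is $k$-connected for all $k$, so Corollary \ref{conn} applies in every dimension. Any $n$ of its vertices span at most $\frac32n$ edges, so it is not infinitesimally rigid even in the plane. Thus the corollary has no infinitesimal analogue.
\end{eg}

\subsection{Remarks.}
The idea of obtaining continuous rigidity from a sequence of increasingly accurate approximate constraints is due to Owen and Power \cite{OP} and to Kitson and Power \cite[\S6.5]{KP}. The polytope construction in \cite{KP} also yields convexity, which is not addressed here.

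One case is not settled by Theorem \ref{main}, namely $d\geq3$ and $q\neq2$ for graphs which are not $\kappa(d,q)$-connected. Condition (iii) remains necessary, by Proposition \ref{nec}. However, for an attachment set with fewer than $\kappa(d,q)$ vertices the identities \eqref{norm} need not determine its position up to congruence, and we do not know which further constraints a region of such small order can impose.

\end{document}
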